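\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{On the equality case of the weighted Myers theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wylie and Yeroshkin proved a Myers theorem for the $1$-Bakry-\'Emery Ricci tensor and a re-parametrized distance $s$, and asked whether equality forces a rotationally symmetric sphere. We show that it does not, in any dimension. In dimensions at least four, equality places no further restriction on the topology: it can be produced by a modification in an arbitrarily small neighborhood of any point where the curvature bound is strict. In contrast, we prove that rigidity holds as soon as $s$ is replaced by its infimum over paths with one break. We also classify the spaces of maximal conformal diameter without assuming that the diameter is attained. Two families of noncompact warped products appear in addition to the spheres.
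\end{abstract}

\maketitle

\section{Introduction}

By Myers' theorem, a complete $n$-manifold with $\Ric\geq (n-1)K>0$ has diameter at most $\pi/\sqrt K$, and Cheng \cite{Ch} showed that only the round sphere attains this value. The examples of Anderson \cite{An} and Otsu \cite{Ot} show that other manifolds can come arbitrarily close. For a manifold with density $e^{-f}$, Wylie and Yeroshkin \cite{WY} found versions of both theorems for the tensor
\[
\Ric_f^1=\Ric+\Hess f+\frac{df\otimes df}{n-1},
\]
which is the Ricci tensor of a connection projectively equivalent to the Levi-Civita connection. Their Myers theorem bounds the time $s(p,q)$ that a normalized geodesic of this connection takes to travel from $p$ to $q$. Their rigidity theorem assumes more than equality in this bound. It requires two points at maximal distance in a conformal metric $h$, whose distance function is no larger than $s$. They asked whether equality for $s$ is enough.

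The diameter estimate has since been extended to other weighted Ricci tensors and to Finsler manifolds by Lu, Minguzzi and Ohta \cite{LMO}. Kuwae and Sakurai \cite[Theorem 3.3]{KS} extended the rigidity theorem to that range of tensors and to non-gradient drifts, and Fujitani \cite{Fu} recently applied it to convex bodies. These rigidity statements also assume a pair of points at maximal conformal distance. To our knowledge the question about $s$ has remained open.

In this paper we answer it negatively, and show that in dimensions $n\geq 4$ every closed manifold with $\Ric^1_f>0$ carries a structure for which equality holds. We then strengthen the rigidity theorem in two ways. We weaken its hypothesis to a condition on $s$ alone, and we remove the assumption that the conformal diameter is attained.

Several of our tools have earlier sources. The conformal change in Lemma~\ref{Lem:TimeChange} is the time change of diffusion theory, whose effect on Bakry-\'Emery curvature is studied in \cite{St, CMT}. The principle that a density makes local surgery compatible with positive Ricci curvature is due to Reiser and Tripaldi \cite{RT}, although we do not use their theorems. Our use of volume comparison in the noncompact case is modeled on Shiohama's proof of Cheng's theorem \cite{Sh}.

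Section~\ref{Sec:Results} contains the precise statements, and Section~\ref{Sec:Formulas} the curvature formulas and comparison estimates that we need. The examples are constructed in Section~\ref{Sec:Flex}, and the rigidity theorems are proved in Section~\ref{Sec:Rigid}.

\section{Definitions and statement of results}\label{Sec:Results}

\subsection{The curvature bound}

Let $(M^n,g)$ be complete and connected, $n\geq2$, and let $f$ be smooth. We write
\[
m=n-1,\qquad l=n-2,\qquad u=e^{f/m},\qquad V=u^{-2},\qquad h=V^2g,
\]
so that $\Ric^1_f=\Ric+m\Hess u/u$. The curvature bound of \cite{WY} is
\begin{equation}\label{Bound}
\Ric^1_f\geq mKh,\qquad K>0.
\end{equation}
The value of $K$ can be changed at will by adding a constant to $f$. The \emph{re-parametrized distance} $s(p,q)=s_p(q)$ is the least $h$-length of a minimizing $g$-geodesic from $p$ to $q$. It is symmetric and satisfies $s\geq d^h$, but it need not satisfy the triangle inequality.

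Under \eqref{Bound} one has $s\leq\pi/\sqrt K$ \cite[Theorem 2.2]{WY}. If there are points with $d^h(p,q)=\pi/\sqrt K$, then $g$ is a rotationally symmetric metric on the sphere \cite[Theorem 2.6]{WY}.

\begin{definition}
Assuming \eqref{Bound}, we call $(p,q)$ an \emph{extremal pair} if $s(p,q)=\pi/\sqrt K$.
\end{definition}

\subsection{Extremal pairs}

The question that follows Theorem 2.6 in \cite{WY} is whether an extremal pair forces the conclusion of that theorem.

\begin{theorem}\label{Thm:Sphere}
For every $n\geq2$ and $K>0$ there is a metric with density on $S^n$ which satisfies \eqref{Bound}, has an extremal pair, and is not rotationally symmetric.
\end{theorem}

One might still hope for a topological sphere theorem. Our main result rules this out in dimensions at least four.

\begin{theorem}\label{Thm:Flex}
Let $n\geq4$. Suppose that $(M^n,g,f)$ satisfies \eqref{Bound}, with strict inequality at a point $x_0$. Let $U$ be a neighborhood of $x_0$ and let $\varepsilon>0$. Then there is a smooth pair $(\tilde g,\tilde f)$ on $M$, equal to $(g,f)$ outside a compact subset of $U$, which satisfies \eqref{Bound} with the same $K$ and has points $p,q\in U$ with
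\[
\tilde s(p,q)=\frac{\pi}{\sqrt K},\qquad d^{\tilde h}(p,q)<\varepsilon .
\]
\end{theorem}

On a closed manifold with $\Ric^1_f>0$, the bound \eqref{Bound} is strict for small $K$. This gives a complete topological answer.

\begin{corollary}
A closed manifold of dimension $n\geq4$ carries a metric with density that satisfies \eqref{Bound} and has an extremal pair if and only if it carries one with $\Ric^1_f>0$.
\end{corollary}

For example, the corollary applies to $SU(k)/G$ for $k\geq3$ and $G$ finite, so every finite group occurs as a fundamental group. Li \cite[Theorem 1.1]{Li} showed that in each dimension $8k+1$ and $8k+2$, $k\geq1$, some homotopy sphere admits $\Ric+\Hess f>0$ but no metric with $\Ric\geq0$. These manifolds also carry extremal pairs.

\begin{remark}
Theorem~\ref{Thm:Flex} is false for $n=2$ (Proposition~\ref{Prop:Two}). We do not know whether it holds for $n=3$. Nor do we determine which closed manifolds other than the sphere carry extremal pairs in dimensions two and three.
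\end{remark}

\subsection{Rigidity}

Allowing a single break point defines a quantity that lies between the two distances:
\[
d^h(p,q)\ \leq\ s^{(2)}(p,q):=\inf_{x\in M}\big(s(p,x)+s(x,q)\big)\ \leq\ s(p,q).
\]
One break is enough to restore rigidity.

\begin{theorem}\label{Thm:TwoStep}
Assume \eqref{Bound} and $n\geq 2$. If $s^{(2)}(p,q)=\pi/\sqrt K$, then $d^h(p,q)=\pi/\sqrt K$, and $M$ is a sphere on which $g$ and $f$ are rotationally symmetric about $p$ and $q$.
\end{theorem}

Since \eqref{Bound} does not imply compactness, the diameter of $h$ can be maximal without being attained. Our last result covers this case as well. It is a counterpart in positive curvature of the warped product splitting theorem of \cite{Wy}.

\begin{theorem}\label{Thm:Diam}
Assume \eqref{Bound} with $K=1$ and $n\geq 2$. Then $\diam(M,h)=\pi$ if and only if the complement of at most two points in $M$ has the form $(0,\pi)\times N$, where $(N,g_N)$ is closed, $V$ depends only on $\sigma\in(0,\pi)$, and
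\begin{equation}\label{Model}
g=\frac{d\sigma^2}{V^2}+\frac{\sin^2\sigma}{V}\,g_N .
\end{equation}
In this case one of the following holds.
\begin{enumerate}
\item $M=S^n$, and $g$ and $f$ are rotationally symmetric.
\item $M=\R^n$, and $g$ and $f$ are rotationally symmetric.
\item $n\geq3$, and $M=\R\times N$ is a warped product with $\Ric_N>0$.
\end{enumerate}
Cases (1) and (2) occur in every dimension. Every closed manifold with positive Ricci curvature occurs as $N$ in case (3).
\end{theorem}

\section{Curvature formulas and comparison estimates}\label{Sec:Formulas}

\subsection{Warped products}

Throughout, a dot denotes $d/d\sigma$. The advantage of the coordinates in the next lemma is that the curvature bound becomes affine in $V$.

\begin{lemma}\label{Lem:Warp}
Let $(N_j,g_j)$ have dimension $n_j$, with $\sum n_j=m$. Let $V$ and $A_j$ be positive functions of $\sigma$, and set
\[
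g=V^{-2}d\sigma^2+V^{-1}\sum A_j^2g_j,\qquad u=V^{-1/2},\qquad J=\prod A_j^{n_j}.
\]
Then $\Ric^1_f$ has no mixed terms. Its value on the unit radial vector is $-V^2\sum n_j\ddot A_j/A_j$. Its value on the unit vector in the direction of a $g_j$-unit vector $e$ is
\[
V\left[\frac{\Ric_{g_j}(e,e)}{A_j^2}+\frac1J\frac{d}{d\sigma}\Big(J\Big(\frac{\dot V}2-V\frac{\dot A_j}{A_j}\Big)\Big)\right].
\]
\end{lemma}

\begin{proof}
Put $dr=d\sigma/V$ and $w_j=uA_j$, so that $g=dr^2+\sum w_j^2g_j$ and $J=u^{-m}\prod w_j^{n_j}$. By the usual warped product formulas there are no mixed terms, and the two values are
\[
\sum n_j\Big(\frac{\partial_r^2u}{u}-\frac{\partial_r^2w_j}{w_j}\Big)
\qquad\text{and}\qquad
\frac{\Ric_{g_j}(e,e)}{w_j^2}-\frac1J\,\partial_r\big(J\,\partial_r\log w_j\big).
\]
Now substitute $\partial_r=V\,d/d\sigma$, which gives $V^2\ddot A_j/A_j=\partial_r^2w_j/w_j-\partial_r^2u/u$ and $\partial_r\log w_j=V\dot A_j/A_j-\dot V/2$.
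\end{proof}

Our examples have the form
\begin{equation}\label{Ansatz}
g=\frac{d\sigma^2}{V^2}+\frac{A^2dt^2+B^2g_{S^l}}{V},\qquad u=V^{-1/2},\qquad t\in\R/2\pi\mathbb Z .
\end{equation}
With $J=AB^l$, define
\begin{align*}
\cR&=-\frac{\ddot A}{A}-l\frac{\ddot B}{B},\qquad\qquad
\cT[V]=\frac1{2J}\frac{d}{d\sigma}\Big(JA^2\frac{d}{d\sigma}\frac{V}{A^2}\Big),\\
\cS[V]&=\cT[V]+\frac{l-1}{B^2}-\frac1J\frac{d}{d\sigma}\Big(JV\Big(\frac{\dot B}{B}-\frac{\dot A}{A}\Big)\Big).
\end{align*}
By Lemma~\ref{Lem:Warp}, the bound \eqref{Bound} is equivalent to
\begin{equation}\label{Three}
\cR\geq mK,\qquad \cT[V]\geq mKV,\qquad \cS[V]\geq mKV,
\end{equation}
where the last condition is omitted if $l=0$. Note that $\cT$ is linear and $\cS$ is affine. If $A$ and $V$ are smooth, even and positive at $\sigma=0$, $B$ is smooth and odd, and $\dot B(0)^2V(0)=1$, then \eqref{Ansatz} extends smoothly over a \emph{core circle} $\Gamma=\{\sigma=0\}$.

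\subsection{Time changes}

Let $\Delta_f=\Delta-g(\nabla f,\nabla\,\cdot\,)$.

\begin{lemma}\label{Lem:TimeChange}
Let $n\geq3$ and $v>0$, and set $\tilde g=v^{2m/l}g$ and $\tilde u=vu$. Then $\tilde h=v^{2/l-2}h$, and
\[
\widetilde{\Ric}{}^1_{\tilde f}=\Ric^1_f-\frac ml\frac{\Delta_fv}{v}\,g+\frac ml\,\frac{|dv|^2g-dv\otimes dv}{v^2}-\frac{dv\otimes df+df\otimes dv}{lv}.
\]
\end{lemma}

\begin{proof}
Write $\tilde g=e^{2\psi}g$ with $\psi=\frac ml\log v$, so that $\tilde f=f+l\psi$. The formula follows by substitution in the standard identities
\begin{align*}
\widetilde\Ric&=\Ric-l(\Hess\psi-d\psi\otimes d\psi)-(\Delta\psi+l|d\psi|^2)g,\\
\widetilde\Hess\,\tilde f&=\Hess\tilde f-d\psi\otimes d\tilde f-d\tilde f\otimes d\psi+g(\nabla\psi,\nabla\tilde f)g.\qedhere
\end{align*}
\end{proof}

The third term on the right in the lemma is nonnegative, and we will use this without comment.

\subsection{Comparison estimates}

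We quote three consequences of \eqref{Bound} from \cite{WY}. Let $\mu=u^{-(n+1)}dvol_g$ and $r_p=d(p,\cdot)$.

\smallskip
(C1) \cite[Lemma 4.3 and Theorem 4.5]{WY}. In polar coordinates about $p$, inside the cut locus, $d\mu=\mathcal A_f\,ds\,d\theta$ with $\mathcal A_f\leq\big(u(p)\sin(\sqrt Ks)/\sqrt K\big)^m$. In particular $\mu(M)<\infty$. When $K=1$,
\[
\mu(s_p\leq t)\geq\mu(M)\,\frac{\int_0^t\sin^m z\,dz}{\int_0^\pi\sin^m z\,dz},\qquad 0\leq t\leq\pi .
\]

(C2) \cite[Theorem 4.4]{WY}. When $K=1$, we have $\Delta_fr_p\leq mV\cot s_p$ away from $p$ and its cut locus. Since $r_p$ is locally semiconcave on $M\setminus\{p\}$, the singular part of its distributional Laplacian there is nonpositive.

\smallskip
(C3) \cite[Lemma 4.1]{WY}. Let $K=1$. Suppose that $r$ and $\sigma$ are smooth, $|\nabla r|=1$, $\partial_r\sigma=V$ and $\Delta_fr=mV\cot\sigma$. Then equality holds in the Riccati inequality obtained from the Bochner formula for $r$, and so
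\[
\Ric^1_f(\nabla r,\nabla r)=mV^2,\qquad \Hess r=(\partial_r\log u+V\cot\sigma)(g-dr^2).
\]

\section{Constructing extremal pairs}\label{Sec:Flex}

\subsection{Minimizing arcs of the core circle}

Our extremal pairs lie on a core circle. The next lemma excludes shortcuts by comparison with a round hemisphere.

\begin{lemma}\label{Lem:Arc}
Suppose that $(M,g,f)$ contains a tube $\{\sigma<\sigma_1\}$ of the form \eqref{Ansatz} about a core circle $\Gamma$. Put
\[
W=\frac{V}{V(0)},\qquad \bar A=\frac{A}{A(0)},\qquad Y=\frac{W}{\bar A^2},\qquad R(\sigma)=\int_0^\sigma\bar A^{-2},
\]
and assume that
\begin{enumerate}
\item $KA(0)^2V(0)\geq1$,
\item $Y<1+KR^2$ on $(0,\sigma_1)$,
\item $\int_0^{\sigma_1}W^{-1}d\sigma>\pi/(2\sqrt K)$.
\end{enumerate}
If $p,q\in\Gamma$ bound an arc of $h$-length $\pi/\sqrt K$, then $s(p,q)=\pi/\sqrt K$.
\end{lemma}

\begin{proof}
We measure lengths in $g'=V(0)^2g$, which has the same minimizing geodesics as $g$ and equals $h$ along $\Gamma$. The distance from $\Gamma$ is $r=\int d\sigma/W=\int dR/Y$. The coordinate $\theta=\sqrt{KV(0)}A(0)t$ has period at least $2\pi$ by (1), and
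\[
g'\geq dr^2+K^{-1}Y^{-1}d\theta^2 .
\]
By (2), $\sqrt Kr>\arctan(\sqrt KR)$ off $\Gamma$. Therefore
\begin{equation}\label{Cos}
\cos^2(\sqrt Kr)<\frac1{1+KR^2}<\frac1Y\qquad\text{when }0<\sqrt Kr\leq\frac\pi2 .
\end{equation}

Let $\gamma$ be a minimizing geodesic from $p$ to $q$. Its length is at most $\pi/\sqrt K$, so by (3) it stays in the part of the tube where $\sqrt Kr\leq\pi/2$. Along $\gamma$ a continuous lift of $\theta$ changes by at least $\pi$ in absolute value. By Clairaut's relation, its derivative never vanishes.

Map $\gamma$ to the $2$-sphere of curvature $K$, using $\sqrt Kr$ as latitude and the lift of $\theta$ as longitude. The image starts and ends on the equator. It meets the meridian opposite to its starting point, say at distance $r_0$ from the equator, so its length is at least $(\pi/\sqrt K-r_0)+r_0$. By \eqref{Cos}, $\gamma$ is at least as long as its image, and is strictly longer if it leaves $\Gamma$. Hence every minimizing geodesic from $p$ to $q$ lies in $\Gamma$ and has $h$-length $\pi/\sqrt K$.
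\end{proof}

\subsection{Examples on spheres}

\begin{proof}[Proof of Theorem~\ref{Thm:Sphere}]
We may take $K=1/4$. For $0\leq\sigma\leq\pi/2$ put $x=\sin^2\sigma$ and
\[
A=\sqrt{32/7}\,\cos\sigma,\qquad B=\sin\sigma,\qquad V=1-\frac34x-\frac1{32}x^2 .
\]
We have $\dot B^2V=1$ at $\sigma=0$ and $\dot A^2V=1$ at $\sigma=\pi/2$. So \eqref{Ansatz} defines a smooth metric with density on the join $S^1*S^l=S^n$. Clearly $\cR=m>mK$. With
\[
\Phi=(1-x)V_x+V=\frac14-\frac x{16}+\frac{x^2}{32}
\]
one finds $\cT[V]=m\Phi+2x\Phi_x$. Thus
\[
\cT[V]-mKV=\frac{m-1}{8}\,x+\frac{5m+16}{128}\,x^2 .
\]
When $l\geq1$ we also have
\[
\cS[V]-\cT[V]=(l-1)\frac{1-V}{x}-2V_x>0 .
\]
Hence \eqref{Bound} holds, and it is strict for $0<\sigma<\pi/2$.

In the notation of Lemma~\ref{Lem:Arc}, $KA(0)^2V(0)=8/7$, $R=\tan\sigma$, and
\[
Y=1+\frac{x/4-x^2/32}{1-x}<1+KR^2 .
\]
It follows that $\int_0^{\pi/2}d\sigma/W=\int_0^\infty dR/Y>\pi/(2\sqrt K)$. The lemma therefore applies for some $\sigma_1<\pi/2$, and gives an extremal pair.

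A sufficiently small perturbation of $g$ in a small ball in $\{\sigma_1<\sigma<\pi/2\}$ preserves both \eqref{Bound} and the extremal pair. A rotationally symmetric metric satisfies $d\,\mathrm{scal}\wedge d|\nabla\mathrm{scal}|^2=0$. At a given point this is a nontrivial algebraic condition on the $4$-jet of the metric, so we can choose the perturbation to violate it.
\end{proof}

\begin{remark}
If the $x^2$ term is dropped and $A=2\cos\sigma$, then $g$ is round and $u$ is the support function of an ellipsoid. Densities of this kind are studied in \cite{Fu}.
\end{remark}

\subsection{Opening the metric along a circle}

In this subsection and the next, $n\geq4$, so that $l\geq2$. Fix
\[
a=\frac18,\qquad b=\frac1{10}.
\]
The proof of Theorem~\ref{Thm:Flex} has two parts. We first make the metric equal to a singular model near a small circle. We then replace the singularity by a core circle that is very long in the metric $h$.

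\begin{lemma}\label{Lem:Open}
Under the hypotheses of Theorem~\ref{Thm:Flex}, there are an embedded circle $\Gamma\subset U$ and a smooth metric with density on $M\setminus\Gamma$ with the following properties. It satisfies \eqref{Bound}, it agrees with $(g,f)$ outside a compact subset of $U$, and on a punctured tube $\{0<\sigma<\sigma_0\}$ about $\Gamma$ it has the form \eqref{Ansatz} with
\[
A_0=c_1\sigma^{-b/l},\qquad B_0=c_2\sigma^{1-b},\qquad V_0=c_3\sigma^{2b}.
\]
Moreover $\cT[V_0]=\cS[V_0]=c_4V_0/\sigma^2$. All the constants $c_i$ are positive.
\end{lemma}

\begin{proof}
Shrink $U$ to a ball on which \eqref{Bound} is strict. Choose a circle $\Gamma\subset U$ on which $u$ has a constant value $u_0$. It can be taken in a regular level set of $u$, or anywhere if $u$ is constant on $U$. Its normal bundle is trivial, so we have Fermi coordinates $(t,y)$, with $t$ arclength and $y\in\R^{l+1}$. Let $\rho=|y|$ and $g_0=dt^2+|dy|^2$. Then $g-g_0$ and $u-u_0$ are smooth and vanish on $\Gamma$.

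Let $c=l/(9l+1)$. Since $0<c<1\leq l-1$, the leading coefficient in
\[
\Delta_f\rho^{-c}=-c(l-1-c)\rho^{-c-2}+O(\rho^{-c-1})
\]
is negative. Let $v\geq1$ be $1+\epsilon\rho^{-c}$ times a cutoff in the second term, where the cutoff is $1$ for $\rho\leq\rho_1$ and $0$ for $\rho\geq2\rho_1$. Apply Lemma~\ref{Lem:TimeChange}. If $\rho_1$ is small, then for every $\epsilon>0$ we have, on $\{0<\rho\leq\rho_1\}$,
\[
\widetilde{\Ric}{}^1_{\tilde f}\geq\Ric^1_f\geq mKh\geq mK\tilde h .
\]
We then fix $\epsilon$ so small that the strict inequality persists on $\{\rho_1\leq\rho\leq2\rho_1\}$.

Near $\Gamma$ write $\tilde g=v_*^{2m/l}g_1$ and $\tilde u=v_*u_1$, where $v_*=\epsilon\rho^{-c}$. Since $v/v_*=1+\rho^c/\epsilon$, the coordinate derivatives of order $j\leq2$ of $g_1-g_0$ and $u_1-u_0$ are $O(\rho^{c-j})$. Using a fixed cutoff function of $\rho/\rho_2$, interpolate linearly to obtain a pair $(g_2,u_2)$ that equals $(g_0,u_0)$ for $\rho\leq\rho_2$ and $(g_1,u_1)$ for $\rho\geq2\rho_2$. The same derivative estimates hold for this pair, uniformly in $\rho_2$. By Lemma~\ref{Lem:TimeChange}, the weighted Ricci tensor of $(v_*^{2m/l}g_2,\,v_*u_2)$ is at least
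\[
\Big(\frac ml\,c(l-1-c)-O(\rho^c)\Big)\rho^{-2}g_0 ,
\]
while its conformal metric $h$ is bounded by a constant multiple of $g_0$. So \eqref{Bound} holds for this pair on $\{0<\rho\leq2\rho_2\}$ if $\rho_2$ is small.

For $\rho\leq\rho_2$ we now have the pair $(v_*^{2m/l}g_0,\,v_*u_0)$. Rescale $t$ to have period $2\pi$, and let $\sigma$ be the radial $h$-arclength from $\Gamma$. Up to constant factors,
\[
\sigma=\rho^{1+c(l-1)/l}=\rho^{c/b},\qquad A=\rho^{-c/l},\qquad B=\rho^{1-c/l},\qquad V=\rho^{2c}.
\]
These are the stated powers of $\sigma$. Since $\cT[V_0]$ is computed from powers of $\sigma$, it is a constant multiple of $V_0/\sigma^2$. Lemma~\ref{Lem:TimeChange}, applied to $(g_0,u_0)$, shows that it is positive and equal to $\cS[V_0]$.
\end{proof}

\subsection{Inserting a long core circle}

\begin{proof}[Proof of Theorem~\ref{Thm:Flex}]
We modify the model of Lemma~\ref{Lem:Open} on $\{\sigma<S\}$. There are three parameters, chosen in this order: $L$ large, $S<\sigma_0$ small, and $\delta$ small. Put $\tau=\log(\sigma/S)$, and let a prime denote $d/d\tau=\sigma\,d/d\sigma$.

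\smallskip
\emph{Step 1: the functions $A$ and $B$.}
Fix a smooth, concave, nondecreasing function $\zeta$ on $[0,\infty)$ with $\zeta(y)=y$ near $0$ and $\zeta(y)=1$ for $y\geq2$. Let $\xi=\zeta(\sigma^2/\delta^2)$. We require $2\delta^2\leq e^{-6L}S^2$ and $mKS^2\leq1/200$. Then $\xi=1$ for $\tau\geq-3L$. By concavity, on $[0,S]$ we have $\xi\geq\sigma^2/S^2$ and
\begin{equation}\label{Xi}
0\leq\xi'\leq2\xi,\qquad mK\sigma^2\leq\frac{\xi}{200}.
\end{equation}

Let $\kappa(\tau)$ be nonincreasing, equal to $a$ for $\tau\leq-3L$ and to $b/l$ for $\tau\geq-2L$, with $|\kappa'|\leq1/100$. Define $A$ and $B$ by
\[
\frac{A'}A=-\kappa\xi,\qquad \frac{B'}B=1-b\xi,\qquad (A,B)=(A_0,B_0)\ \text{ for }\tau\geq-2L .
\]
Then $A$ is smooth and even at $\sigma=0$, and $B$ is smooth and odd. On $\{\tau\geq-3L\}$ both are independent of $\delta$, and $B=B_0$. We also have
\begin{equation}\label{Scale}
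A(0)=C_1\delta^{-a},\qquad \dot B(0)=C_2\delta^{-b},
\end{equation}
with positive constants independent of $\delta$. The first inequality of \eqref{Three} holds because
\begin{align*}
\sigma^2\cR&=(\kappa\xi)'-\kappa\xi(1+\kappa\xi)+lb\xi'+lb\xi(1-b\xi)\\
&\geq\Big(2b(1-b)-a(1+a)-\frac1{100}\Big)\xi\ \geq\ \frac{\xi}{50}\ \geq\ mK\sigma^2 .
\end{align*}

\smallskip
\emph{Step 2: the inner density.}
With $\bar A=A/A(0)$, set
\[
W=\bar A^2\Big(1+2K\int_0^\sigma\frac{z\,dz}{\bar A(z)^2}\Big),\qquad V_1=\frac{W}{\dot B(0)^2}.
\]
The triple $(A,B,V_1)$ closes smoothly at $\sigma=0$, and
\begin{equation}\label{WODE}
W'=-2\kappa\xi W+2K\sigma^2 .
\end{equation}
Since $\bar A$ is decreasing, $W\leq\bar A^2+K\sigma^2$. Since $\kappa=a$ wherever $\xi'\neq0$, \eqref{Xi} gives $(\log\bar A^2)'=-2\kappa\xi\leq-a\xi'$, and so $\bar A^2\leq e^{-a\xi}$. Hence
\[
W\leq1-\Big(a-\frac{a^2}2-\frac1{200}\Big)\xi\leq1-\frac\xi9\qquad\text{on }[0,S].
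\]
On the other hand,
\[
\cT[W]=K\Big(1+\frac{J'}J\Big)=K\big(m-(\kappa+lb)\xi\big),\qquad \frac{\kappa+lb}m\leq\frac{a+2b}3<\frac19 .
\]
Therefore
\begin{equation}\label{InnerT}
\cT[V_1]\geq mKV_1\qquad\text{on }[0,S].
\end{equation}

Next we estimate $\cS[V_1]$ for $\tau\leq-3L$, where $\kappa=a$. Put $D=B'/B-A'/A=1+(a-b)\xi$. By \eqref{WODE},
\[
\frac{\sigma^2}J\frac{d}{d\sigma}\Big(\frac{JWD}{\sigma}\Big)
=W\Big[D\big(l-1-(3a+lb)\xi\big)+(a-b)\xi'\Big]+2KD\sigma^2 .
\]
By \eqref{Xi} the bracket is at most
\[
l-1+\big((l+1)(a-b)-3a-lb\big)\xi\ \leq\ l-1-\frac\xi2 ,
\]
and this last number is positive. Since $0<W\leq1$ and $2KD\sigma^2\leq\xi/2$, the whole expression is at most $l-1$. As $B\leq\dot B(0)\sigma$, the definition of $\cS$ now gives
\begin{equation}\label{InnerS}
\cS[V_1]\geq\cT[V_1]\geq mKV_1\qquad\text{for }\tau\leq-3L .
\end{equation}

\smallskip
\emph{Step 3: the outer density.}
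Fix a smooth nondecreasing function $\chi_0$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, which is convex where $\chi_0\leq1/2$. Put $\chi=\chi_0(2+\tau/L)$. Then $\chi'\geq0$ and $\chi''\geq-C\chi/L^2$, with $C$ depending only on $\chi_0$.

For $\tau\geq-2L$, the function $JA^2$ is a multiple of $\sigma^d$ with $d=l(1-b)-3b/l>1$, and $V_0/A^2$ is a multiple of a positive power of $\sigma$. Therefore
\[
\cT[\chi V_0]=\frac{V_0}{\sigma^2}\Big(\frac12\chi''+c_5\chi'+c_4\chi\Big),\qquad c_5>0 .
\]
For $\tau\geq-3L$ we have
\[
\cS[\chi V_0]=(1-\chi)\frac{l-1}{B_0^2}+\chi\,\cS[V_0]+O\Big(\frac1L\Big)\frac{V_0}{\sigma^2},
\]
and $B_0^{-2}$ is a positive multiple of $V_0/\sigma^2$. So we can fix $L$ and $c_6>0$, independently of $S$ and $\delta$, such that
\begin{equation}\label{Outer}
\cT[\chi V_0]\geq c_6\frac{\chi V_0}{\sigma^2},\qquad \cS[\chi V_0]\geq c_6\frac{V_0}{\sigma^2}\qquad\text{for }-3L\leq\tau\leq0 .
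\end{equation}
We now fix $S$, requiring in addition that $mKS^2<c_6$ and
\begin{equation}\label{Small}
2S+\pi A_0(S)V_0(S)^{1/2}<\varepsilon .
\end{equation}
The latter is possible because $A_0V_0^{1/2}$ is a multiple of $\sigma^{b-b/l}$.

\smallskip
\emph{Step 4: gluing.}
Let $\omega(\tau)$ be a cutoff function equal to $1$ for $\tau\leq-L$ and to $0$ for $\tau\geq-L/2$. Set
\[
V=\chi V_0+\omega V_1>0 .
\]
The triple $(A,B,V)$ closes smoothly at $\sigma=0$ and agrees with the model near $\sigma=S$. After a radial re-parametrization of the tube, it defines a smooth pair $(\tilde g,\tilde f)$ on $M$.

On $\{-3L\leq\tau\leq0\}$ the coefficients of \eqref{WODE} do not depend on $\delta$, and $0<W\leq1$. By \eqref{Scale}, $V_1\to0$ in $C^2$ on this interval as $\delta\to0$. We can now check the rest of \eqref{Three} for small $\delta$.

The inequality $\cT[V]\geq mKV$ holds for $\tau\leq-L$ by \eqref{InnerT}, \eqref{Outer} and linearity. It holds for $-L\leq\tau\leq0$ because it is strict there for $V_0$. The inequality $\cS[V]\geq mKV$ holds for $\tau\leq-3L$ by \eqref{InnerS}. It holds for $-3L\leq\tau\leq0$ because, by \eqref{Outer}, it is strict there for $\chi V_0$. Thus $(\tilde g,\tilde f)$ satisfies \eqref{Bound}.

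\smallskip
\emph{Step 5: the extremal pair.}
We apply Lemma~\ref{Lem:Arc} with $\sigma_1=e^{-3L}S$. By \eqref{Scale}, $A(0)^2V(0)$ is a constant multiple of $\delta^{2(b-a)}$. Since $a>b$, condition (1) holds for small $\delta$. Since $R(z)>z$ for $z>0$,
\[
Y=1+2K\int_0^\sigma z\,dR(z)<1+KR^2 ,
\]
which is (2). For each fixed $\sigma>0$ we have $\bar A(\sigma)\to0$ as $\delta\to0$. By Fatou's lemma,
\[
\int_0^{\sigma_1}\frac{d\sigma}{W}\geq\int_0^{\sigma_1}\frac{d\sigma}{\bar A^2+K\sigma^2}\longrightarrow\infty ,
\]
which gives (3). We obtain an extremal pair $p,q$ on the core circle.

Finally, join $p$ to $q$ by moving radially out to $\sigma=S$, then along the $t$-circle, and then radially back. By \eqref{Small}, this path has $\tilde h$-length less than $\varepsilon$.
\end{proof}

\subsection{The $n=2$ case}

On a surface, a minimizing geodesic cannot accumulate much $h$-length inside a small modification. The reason is a Crofton-type formula.

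\begin{proposition}\label{Prop:Two}
Let $\Omega$ be a closed disc of radius $\epsilon<\pi/2$ in the unit sphere $(S^2,g_0)$. Suppose that $(g,f)$ satisfies \eqref{Bound} and equals $(g_0,0)$ outside a compact subset of the interior of $\Omega$. Then for all $p$ and $q$,
\[
s(p,q)\leq\pi+\pi\epsilon+\frac{4\pi\epsilon}{K^2}.
\]
In particular, if $K<1$ and $\epsilon$ is small, there is no extremal pair.
\end{proposition}

\begin{proof}
Let $\gamma(t)$ be a minimizing unit speed geodesic. Any two points outside the interior of $\Omega$ can be joined, avoiding that interior, by a path of length at most $\pi+\pi\epsilon$. So this number bounds the $h$-length of the part of $\gamma$ outside the interior of $\Omega$.

For $x=\gamma(t)$ in the interior of $\Omega$, let $E_t$ be the set of unit vectors at $x$ whose geodesics minimize until they first reach $\partial\Omega$. Every point of $S^2\setminus\Omega$ is reached by a minimizing geodesic with such an initial vector. By (C1),
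\[
2\pi\leq\mu(S^2\setminus\Omega)\leq\frac{2u(x)}{K}\,|E_t| .
\]
Let $\theta$ be the angle with the tangent of $\gamma$. Among sets of a given measure, the integral of $|\sin\theta|$ is smallest for two equal arcs centered at $0$ and $\pi$. Therefore
\[
\int_{E_t}|\sin\theta|\,d\theta\geq4\Big(1-\cos\frac{|E_t|}4\Big)\geq\frac{|E_t|^2}{\pi^2}\geq K^2V(x).
\]

Send each vector in $\bigcup_tE_t$ with $\sin\theta\neq0$ to the velocity of its geodesic on first reaching $\partial\Omega$. This velocity points strictly outward, because $\partial\Omega$ is strictly convex. The map is injective. Otherwise one of these minimizing segments would start at $\gamma(t)$ and pass through some $\gamma(t')$ at an interior point. It would then be the only minimizer between these two points, forcing $\sin\theta=0$.

By Liouville's theorem, the map carries $|\sin\theta|\,dt\,d\theta$ to the corresponding measure on outward unit vectors along $\partial\Omega$. That measure has total mass $2\,\mathrm{length}(\partial\Omega)\leq4\pi\epsilon$. Hence $K^2\int V\,dt\leq4\pi\epsilon$, where the integral is over the part of $\gamma$ in the interior of $\Omega$.
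\end{proof}

\section{Rigidity}\label{Sec:Rigid}

In this section we normalize $K=1$.

\subsection{Paths with one break}

The first paragraph of the following proof is the maximum principle argument of \cite[Theorem 4.16]{WY}. In that argument the symmetry of $f$ is deduced from the hypothesis on $d^h$. Here we obtain it from the Codazzi equation.

\begin{proof}[Proof of Theorem~\ref{Thm:TwoStep}]
Since $s_p+s_q\geq\pi$, we have $\cot s_p+\cot s_q\leq0$ off the two cut loci. By (C2), $r_p+r_q$ is $\Delta_f$-superharmonic on the connected set $M\setminus\{p,q\}$. It attains its minimum $D=d(p,q)$ there, and so it is constant. Thus every geodesic from $p$ minimizes until it reaches $q$ at time $D$. The functions $r=r_p$ and $\sigma=s_p$ are smooth on $M\setminus\{p,q\}$, and equality holds in the estimates above. That is, $s_p+s_q=\pi$ and $\Delta_fr=mV\cot\sigma$.

Write $\varphi=\log u$. By (C3), $\Hess r=\psi(g-dr^2)$ with $\psi=\partial_r\varphi+V\cot\sigma$, and the nonnegative tensor $\Ric^1_f-mh$ vanishes on $(\partial_r,\partial_r)$. It follows that $\Ric^1_f(\partial_r,X)=0$ for each angular coordinate field $X$ in polar coordinates about $p$. The identity $\Ric(\nabla r,\cdot)=\operatorname{div}\Hess r-d\Delta r$ and the definition of the Hessian give
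\[
\Ric(\partial_r,X)=-(m-1)X\psi,\qquad
\frac{\Hess u(\partial_r,X)}{u}=X\partial_r\varphi-V\cot\sigma\,X\varphi .
\]
Substituting for $\psi$, we obtain
\[
X\partial_r\varphi+(m-2)V\cot\sigma\,X\varphi+(m-1)V\csc^2\sigma\,X\sigma=0 .
\]

Along a fixed meridian, regard $\eta=X\sigma$ as a function of $\sigma$. From $\partial_r\sigma=V$ we get $\dot\eta=-2X\varphi$. The last equation becomes
\[
\ddot\eta+(m-2)\cot\sigma\,\dot\eta=2(m-1)\csc^2\sigma\,\eta .
\]
The function $\sigma(r,\theta)=\int_0^rV$ is smooth on $[0,D]\times S^{n-1}$, and it equals $0$ at $r=0$ and $\pi$ at $r=D$. So $\eta$ vanishes at both ends of the meridian.

If $m>1$, the equation rules out a positive maximum or a negative minimum of $\eta$. If $m=1$, it says that $\dot\eta/\sin\sigma$ is constant, so $\eta$ is monotone. In both cases $\eta\equiv0$. Hence $\sigma$, $V$ and $\psi$ depend only on $r$, and $g$ and $f$ are rotationally symmetric. Since $|\nabla^h\sigma|_h=1$, we conclude that $d^h(p,q)=\pi$.
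\end{proof}

\subsection{Maximal conformal diameter}

When almost maximal pairs of points escape to infinity, there may be no minimum at which to apply the maximum principle. We use the finiteness of $\mu$ in its place.

\begin{proof}[Proof of Theorem~\ref{Thm:Diam}]
If $g$ has the form \eqref{Model}, then $\sigma$ is $1$-Lipschitz for $h$, so $\diam(M,h)\geq\pi$. Equality follows from the weighted Myers theorem.

Conversely, choose $p_i$ and $q_i$ with $d^h(p_i,q_i)\to\pi$. After passing to a subsequence, each of these two sequences either converges or leaves every compact set. Call the limits $p$ and $q$ when they exist, and let $M'$ be $M$ with these limits removed. Fix $o\in M$. We may also assume that, locally uniformly,
\begin{align*}
\sigma_i&:=d^h(p_i,\cdot)\to\sigma, & r_{p_i}-r_{p_i}(o)&\to r,\\
\bar\sigma_i&:=d^h(q_i,\cdot)\to\bar\sigma, & r_{q_i}-r_{q_i}(o)&\to\bar r .
\end{align*}
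The functions $\sigma$ and $\bar\sigma$ take values in $[0,\pi]$, are positive on $M'$, and satisfy $\sigma+\bar\sigma\geq\pi$.

\smallskip
\emph{Step 1: the two distances agree in the limit.}
The model measure $\sin^mz\,dz$ is symmetric about $\pi/2$. So (C1) gives, for every $x\in M$,
\[
\int_M\cos s_x\,d\mu=\int_0^\pi\mu(s_x\leq t)\sin t\,dt-\mu(M)\geq0 .
\]
Using $d^h\leq s\leq\pi$ and $\mu(M)<\infty$, we find
\[
0\leq\int(\cos s_{p_i}+\cos s_{q_i})\,d\mu\leq\int(\cos\sigma_i+\cos\bar\sigma_i)\,d\mu\longrightarrow\int(\cos\sigma+\cos\bar\sigma)\,d\mu .
\]
The last integrand is nonpositive, so $\bar\sigma=\pi-\sigma$. Also, the nonnegative functions $\cos\sigma_i-\cos s_{p_i}$ and $\cos\bar\sigma_i-\cos s_{q_i}$ tend to zero in $L^1(\mu)$. Along a subsequence, $s_{p_i}\to\sigma$ and $s_{q_i}\to\pi-\sigma$ almost everywhere.

By (C1) and the reverse Fatou lemma, the sets $\{\sigma\leq t\}$ and $\{\bar\sigma\leq t\}$ have positive measure for every $t>0$. Since $M'$ is connected, $\sigma(M')=(0,\pi)$.

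\smallskip
\emph{Step 2: the gradients are parallel.}
Let $x\in M'$ be a point where both of these limits hold and where $r$, $\bar r$ and $\sigma$ are differentiable. Let $\gamma_i$ be a minimizing unit speed $g$-geodesic from $x$ to $p_i$ of $h$-length $s(p_i,x)$. For small $t>0$,
\[
\sigma_i(\gamma_i(t))\leq s(p_i,x)-\mathrm{length}_h\big(\gamma_i|_{[0,t]}\big).
\]
Let $e$ be a subsequential limit of the initial vectors. Along the geodesic with initial vector $e$, the function $r$ decreases at unit $g$-speed and $\sigma$ decreases at unit $h$-speed. Since $|\nabla r|\leq1$ and $|\nabla\sigma|\leq V$, this forces $\nabla r=-e$ and $\nabla\sigma=-Ve$ at $x$. The same argument applies to $q_i$. Therefore, almost everywhere,
\begin{equation}\label{Parallel}
|\nabla r|=1,\qquad \nabla\sigma=V\nabla r=-V\nabla\bar r .
\end{equation}
In particular, $r+\bar r$ is constant.

\smallskip
\emph{Step 3: the warped product.}
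By (C2) and $\sigma_i\leq s_{p_i}$, we have $\Delta_fr_{p_i}\leq mV\cot\sigma_i$ as distributions away from $p_i$, and similarly for $q_i$. In the limit, on $M'$,
\[
\Delta_fr\leq mV\cot\sigma,\qquad \Delta_f\bar r\leq-mV\cot\sigma .
\]
Since $r+\bar r$ is constant, $\Delta_fr=mV\cot\sigma$. The function $\sigma$ is locally Lipschitz, so elliptic regularity and \eqref{Parallel}, used alternately, show that $r$ and $\sigma$ are smooth on $M'$. From $d\sigma=V\,dr$ we see that $\sigma$ and $V$ are locally functions of $r$. Then (C3) gives
\begin{equation}\label{Umbilic}
\Hess r=\partial_r\log(u\sin\sigma)\,(g-dr^2).
\end{equation}

The flow lines of $\nabla r$ are unit speed geodesics along which $\sigma$ increases. By completeness, they can fail to continue in $M'$ only by reaching $p$ in backward time or $q$ in forward time. If $p$ exists, then $r-r_p$ is constant, so every flow line does reach $p$, at the level $r(p)$. The same holds for $q$. Hence the flow identifies $M'$ with $I\times N$, where $I$ is an open interval and $N$ is a connected level set of $r$. Integrating \eqref{Umbilic} and using $\sigma$ as the coordinate on $I$, we obtain \eqref{Model}.

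\smallskip
\emph{Step 4: the ends.}
Suppose that $p$ or $q$ exists. The small distance spheres about it are all homothetic to $(N,g_N)$, so $N$ is a round sphere. We are in case (1) if both points exist, and in case (2) if only one does.

Otherwise $I=\R$ and $M=\R\times N$. Since $dr=d\sigma/V$, we have $\liminf V=0$ at both ends of $(0,\pi)$. By Lemma~\ref{Lem:Warp}, the bound \eqref{Bound} for a metric of the form \eqref{Model} is equivalent to
\begin{equation}\label{Fiber}
\Ric_N\geq\Big((m-1)V-\frac12\sin^2\sigma\,\ddot V-\frac{m-2}2\sin\sigma\cos\sigma\,\dot V\Big)g_N\qquad\text{for all }\sigma\in(0,\pi).
\end{equation}
If $n=2$, this says that $V$ is a convex function of $\cos\sigma$. A positive convex function cannot have lower limit zero at both ends, so this case does not occur. If $n\geq3$, we evaluate \eqref{Fiber} at an interior local maximum $\sigma_*$ of $V$ and get $\Ric_N\geq(m-1)V(\sigma_*)g_N$. Since $N$ is complete, it is compact by Myers' theorem. This is case (3).

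Example~\ref{Ex:Models} shows that all three cases occur.
\end{proof}

\begin{example}\label{Ex:Models}
Taking $V=1$ and $N$ the unit sphere gives the round sphere, which is case (1).

Next take $V=\cos^2(\sigma/2)$ and $N$ the unit sphere. The metric \eqref{Model} closes smoothly at $\sigma=0$, and $\int d\sigma/V$ diverges at $\pi$, so we get a complete metric on $\R^n$. With $x=\cos\sigma$, the coefficient on the right of \eqref{Fiber} is
\[
(m-1)\Big(\frac{1+x}2+\frac{x(1-x^2)}4\Big)\leq m-1 .
\]
This is case (2).

Finally, $V=\sin^2\sigma$ gives the Riemannian product $\R\times N$ with $u=\sqrt{1+r^2}$. The coefficient in \eqref{Fiber} is $m\sin^4\sigma$. So \eqref{Bound} holds whenever $\Ric_N\geq m\,g_N$, which can be arranged by scaling on any closed manifold with positive Ricci curvature. This is case (3).
\end{example}

\end{document}
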